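\documentclass[11pt]{article}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{rmk}{Remark}[section]

\begin{document}
\title{\Large\bf The Minimal Level Set of the Effective Hamiltonian in Two Dimensions: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F_0$ be the minimal level set of the effective Hamiltonian of $\frac12|p|^2+V(x)$, where $V$ has a single maximum point on $\mathbb T^2$ and the Hessian there has distinct negative eigenvalues. Y.~Yu proved that, apart from at most one pair $\pm p_0$, the points of $\partial F_0$ lying on no flat edge are exactly those with a unique and irrational outer normal. He also described the corners of $F_0$.

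We give a short, self-contained proof of both results. Its main step is a cut-and-paste inequality, which shows that the shortest closed curves of a given class have connected union unless $\partial F_0$ has a flat edge normal to that class. No Aubry--Mather theory is needed.
\end{abstract}

\section{Introduction}

Let $V$ be a smooth $\Z^2$-periodic function on $\R^2$ and let $H(p,x)=\frac12|p|^2+V(x)$. Lions, Papanicolaou and Varadhan \cite{LPV} showed that the equation $u_t+H(Du,x/\epsilon)=0$ homogenizes, as $\epsilon\to0$, to $u_t+\overline H(Du)=0$. Here $\overline H(p)$ is the only constant for which the cell problem
\begin{equation}\label{cell}
\tfrac12|p+Dv|^2+V(x)=\overline H(p)
\end{equation}
has a periodic viscosity solution. Such solutions are Lipschitz. The function $\overline H$ is convex and even, its minimum is $\max V$, and
\begin{equation}\label{infmax}
\overline H(p)=\inf_{\phi\in C^1(\mathbb T^2)}\max_x H(p+D\phi(x),x);
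\end{equation}
see \cite{Tran}. We normalize $\max V=0$ and write $F_c=\{p:\overline H(p)=c\}$.

\medskip
\noindent{\bf $\bullet$ Earlier work on the level sets.}
\begin{itemize}
\item For $c>0$, the curve $F_c$ is dual to the stable norm of the Riemannian metric $2(c-V)|dx|^2$. By the work of Mather \cite{Mather} and Bangert \cite{B2}, it has no flat edge with irrational normal. It has a flat edge with a given rational normal unless the shortest closed geodesics in that direction foliate the torus. Tran and Yu \cite{TY} extended the irrational statement to continuous $V$.
\item For $c=0$ the metric degenerates at the maximum points of $V$, and $F_0$ typically has interior \cite{LPV,Con}. Cheng \cite{Cheng} studied the dynamics along $\partial F_0$ in connection with Arnold diffusion. Yu \cite{Yu} determined the geometry of $\partial F_0$ under the following hypothesis.
\end{itemize}

\noindent\fbox{\parbox{0.97\textwidth}{{\bf Assumption (M).} $V\le0$ is smooth and $\Z^2$-periodic, and $\{V=0\}=\Z^2$. At the origin $O$, the eigenvalues of $D^2V$ are $-a^2$ and $-b^2$, where $0<a<b$.}}

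\medskip
For $p\in\partial F_0$, let $n_p$ be the set of outer unit normals of $F_0$ at $p$. The boundary is \emph{differentiable} at $p$ when $n_p$ has one element. A nonzero vector is \emph{rational} if it is a real multiple of an integer vector, and \emph{irrational} otherwise. We write $q^\perp=(-q_2,q_1)$.

\begin{defin}
A \emph{flat edge} is a nondegenerate segment contained in $\partial F_0$. A point $p\in\partial F_0$ is \emph{nonlinear} if it belongs to no flat edge. It is a \emph{rational nonlinear point} if, in addition, $n_p$ consists of one rational vector.
\end{defin}

\noindent{\bf Main Contribution:} We give a short proof of the following two theorems of \cite{Yu}. We know of no proof of them other than the original one.

\begin{theo}\label{main}
Assume (M). There is at most one pair $\pm p_0$ of rational nonlinear points. Any other $p\in\partial F_0$ is nonlinear if and only if $\partial F_0$ is differentiable at $p$ and its outer normal there is irrational.
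\end{theo}

\begin{theo}\label{main2}
Assume (M), and suppose that $\partial F_0$ is not differentiable at $p$. Then there are $v_0,v_1\in\Z^2$ with $\det(v_1,v_0)=1$, and $\delta>0$, such that
\[
p+t(-1)^i\,v_i^\perp/|v_i|\in\partial F_0\qquad\text{for } i=0,1\text{ and }0\le t\le\delta .
\]
\end{theo}

\begin{rmk}
The two alternatives in \cite[Theorem 1.1]{Yu} are the absence and the presence of the pair $\pm p_0$. Examples of both are given in \cite[Section 6]{Yu}. Our proof uses the hypothesis on $D^2V(O)$ only to bound the number of rational nonlinear points. In particular, Theorem \ref{main2} holds without it.
\end{rmk}

\noindent{\bf Outline of the Paper.} Section 2 identifies $F_0$ with the dual ball of a norm and compares our argument with earlier ones. Theorems \ref{main} and \ref{main2} are proved in Sections 3 and 4. Section 5 proves the one local statement that we need, and does not depend on Sections 3 and 4.

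\section{Preliminary}

\subsection{The Jacobi metric and calibrated lines}

Put $\rho=\sqrt{-2V}$. Let $d(x,y)$ be the infimum of the lengths $\int\rho(\gamma)|\dot\gamma|$ of polygonal paths $\gamma$ from $x$ to $y$. Since $\rho$ is periodic and has isolated zeros, $d$ is a $\Z^2$-invariant length metric that induces the usual topology, and there are $c,C>0$ with
\begin{equation}\label{qi}
c|x-y|-C\le d(x,y)\le C|x-y| .
\end{equation}
So closed balls are compact, and any two points are joined by a shortest path \cite[Section 2.5]{BBI}. Away from $\Z^2$, a shortest path is a smooth geodesic of $\rho^2|dx|^2$. By the Maupertuis principle, it is there a reparametrized solution of
\begin{equation}\label{newton}
\ddot z=-DV(z),\qquad |\dot z|=\rho(z).
\end{equation}

A \emph{line} is a curve $\gamma:\R\to\R^2$ with $d(\gamma(s),\gamma(t))=|t-s|$ for all $s,t$. We use the same letter for its image. A line is \emph{regular} if it misses $\Z^2$. By the Arzel\`a--Ascoli theorem, a sequence of lines with $\gamma_j(0)$ bounded has a subsequence converging locally uniformly to a line.

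A \emph{subsolution for $p$} is a function $u$ such that $u-p\cdot x$ is $\Z^2$-periodic and $|u(x)-u(y)|\le d(x,y)$. The last condition says that $u$ is Lipschitz and $\frac12|Du|^2+V\le0$ a.e. Thus
\begin{equation}\label{sub}
p\in F_0\iff\text{there is a subsolution for }p .
\end{equation}
Indeed, \eqref{cell} gives ``$\Rightarrow$'', and mollification together with \eqref{infmax} gives ``$\Leftarrow$''.

A line $\gamma$ is \emph{calibrated} by $u$ if $u(\gamma(t))-t$ is constant. We recall two standard facts.

\medskip
\noindent{\bf (P1)} \emph{If $\gamma$ is calibrated by $u$ and $x=\gamma(t)\notin\Z^2$, then $u$ is differentiable at $x$ and $Du(x)=\rho(x)^2\dot\gamma(t)$.}

Indeed, for small $\epsilon>0$,
\[
u(\gamma(t+\epsilon))-d(\cdot,\gamma(t+\epsilon))\le u\le u(\gamma(t-\epsilon))+d(\gamma(t-\epsilon),\cdot).
\]
Both bounds are smooth near $x$, equal $u(x)$ at $x$, and have the stated gradient there.

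\medskip
\noindent{\bf (P2)} \emph{If two lines calibrated by the same $u$ meet, then they coincide or they have a point of $\Z^2$ in common.}

Indeed, at a common point outside $\Z^2$ they have the same velocity by (P1). So they agree until they reach $\Z^2$.

\subsection{Periodic lines and the stable norm}

For $k\in\Z^2$ set
\[
\ell(k)=\min_x d(x,x+k),\qquad M_k=\{x: d(x,x+k)=\ell(k)\}.
\]
The set $M_k$ is nonempty, closed and $\Z^2$-invariant, and $\ell(-k)=\ell(k)$. The next lemma is a pointwise form of Hedlund's identity $\ell(nk)=n\ell(k)$; see \cite{Hedlund,B1}.

\begin{lem}\label{erase}
For $k\in\Z^2\setminus\{0\}$, $x\in\R^2$ and every integer $n\ge1$,
\[
d(x,x+nk)\ge d(x,x+k)+(n-1)\ell(k).
\]
\end{lem}

\begin{proof}
Project a polygonal path from $x$ to $x+nk$ to the cylinder $\R^2/\Z k$. After subdivision it is a closed walk of degree $n$, based at $x$, in a finite embedded graph. Find the first vertex that is revisited and erase the loop between the two visits. Repeat until the walk is constant.

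Each erased loop is a simple closed curve or an edge traversed back and forth, so its degree is $0$ or $\pm1$. Hence at some stage the remaining walk has degree $1$, and so has length at least $d(x,x+k)$. By then at least $n-1$ loops of degree $\pm1$ have been erased, each of length at least $\ell(k)$.
\end{proof}

The lemma gives $\ell(nk)\ge n\ell(k)$, and concatenation gives the reverse inequality. With \eqref{qi} it follows that $c|k|\le\ell(k)\le C|k|$.

For $k\neq0$, a \emph{$k$-axis} is a line $\xi$ with $\xi(t+\ell(k))=\xi(t)+k$. If $x\in M_k$, the translates by $\Z k$ of a shortest path from $x$ to $x+k$ form a $k$-axis, because $\ell(nk)=n\ell(k)$. So $M_k$ is the union of all $k$-axes.

A $k$-axis is a simple curve contained in a strip parallel to $k$, and its complement has two components. The points of the component in which $k^\perp\cdot x$ is unbounded above are \emph{above} the axis. Those of the other component are \emph{below} it. In particular, axes with non-parallel periods meet. Locally uniform convergence of $k$-axes is uniform, and we have:

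\medskip
\noindent{\bf (P3)} \emph{If $k$-axes $\xi_j$ converge to $\xi$, then a point above (below) $\xi$ is above (below) $\xi_j$ for all large $j$.}

\begin{lem}\label{dual}
The function $\ell$ extends to a norm on $\R^2$, and
\[
F_0=\{p: p\cdot q\le\ell(q)\text{ for all }q\in\R^2\}.
\]
\end{lem}

\begin{proof}
If $k,k'$ are not parallel, a $k$-axis meets a $k'$-axis at some point $x$. Then
\[
\ell(k+k')\le d(x,x+k)+d(x+k,x+k+k')=\ell(k)+\ell(k').
\]
For parallel vectors this inequality follows from homogeneity. So $\ell$ extends to a norm, first on $\mathbb Q^2$ and then on $\R^2$.

If $u$ is a subsolution for $p$, then $p\cdot k=u(x+k)-u(x)\le d(x,x+k)$ for all $x$ and $k$. Hence $p\cdot q\le\ell(q)$ for all $q$. Conversely, if this inequality holds, then
\[
u(x)=\inf_{k\in\Z^2}\{p\cdot k+d(k,x)\}
\]
is at least $-d(O,x)$, and it is a subsolution for $p$. Now use \eqref{sub}.
\end{proof}

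Thus $\ell$ is the support function of $F_0$. The normal cone at $p\in\partial F_0$ is
\[
N_p=\{q: p\cdot q=\ell(q)\}.
\]
It is a closed convex cone containing no straight line, and $n_p=N_p\cap S^1$. For $q\ne0$, the face $E_q=\{p\in F_0:p\cdot q=\ell(q)\}$ is the subdifferential of $\ell$ at $q$. It is a point if $\ell$ is differentiable at $q$, and a flat edge otherwise. Therefore
\begin{equation}\label{dict}
p\text{ is nonlinear}\iff \ell\text{ is differentiable at every }q\in N_p\setminus\{0\}.
\end{equation}

\noindent{\bf (P4)} \emph{If $0\ne k\in N_p\cap\Z^2$, then every $k$-axis $\xi$ is calibrated by every subsolution $u$ for $p$.}

Indeed, $t-u(\xi(t))$ is nondecreasing, and it increases by $\ell(k)-p\cdot k=0$ over each period.

\begin{defin}
A nonzero vector $k\in N_p\cap\Z^2$ is \emph{indecomposable} if it is not the sum of two nonzero vectors of $N_p\cap\Z^2$.
\end{defin}

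The norm $\ell$ is additive on $N_p$ and is at least $c$ on $\Z^2\setminus\{0\}$. So every nonzero vector of $N_p\cap\Z^2$ is a sum of indecomposable ones.

\subsection{Sketch of the proof: comparison with earlier arguments}

We keep three ideas from \cite{Yu}: parametrize minimizers so that they pass through the maximum points, show that closed orbits accumulate at $O$ at a rational nonlinear point, and blow up at $O$ to single out the orbit tangent to the strong eigendirection. The proofs are different.

\medskip
\noindent{\bf 1. Rational normals and corners.} In \cite{Yu}, heteroclinic curves are constructed in the gaps between periodic orbits, using curved coordinates and the upper semicontinuity of the Aubry set. Corners also require a classification of homoclinic classes. We replace all this by Lemma \ref{conn}, applied to an indecomposable vector. That lemma adapts the Mather--Bangert criterion \cite{Mather,B2}, with connectedness in place of a foliation. Cutting and pasting minimizers of neighboring classes is a classical device of that theory.

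\medskip
\noindent{\bf 2. The exceptional pair.} Each rational nonlinear point determines a closed strip containing $O$. We show that all these strips contain the initial part of one fixed arc, while two strips with different directions meet only at $O$. This replaces the explicit action computation and the case analysis of limiting directions in \cite[Section 5]{Yu}.

\medskip
\noindent{\bf 3. Irrational normals.} We use a Sard-type property of the difference of two subsolutions. This idea is known; see \cite{BIK,FFR} and especially Massart \cite{Massart}. The restriction of that difference to a transversal appears in \cite{Yu}, whose argument follows \cite{TY}. By looking only at the set of values of the difference, we avoid ordering the minimizers and summing their gaps.

\section{Proof of Theorem \ref{main}}

\begin{lem}[Connectedness]\label{conn}
If $\ell$ is differentiable at $k\in\Z^2\setminus\{0\}$, then $M_k$ is connected.
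\end{lem}

\begin{proof}
Fix $m\in\Z^2$ not parallel to $k$. By differentiability and homogeneity,
\[
\epsilon_n:=\ell(nk+m)+\ell(nk-m)-2n\ell(k)\to0\qquad\text{as }n\to\infty.
\]
Let $x$ lie on an $(nk+m)$-axis. This axis meets $M_{nk-m}$ at some point $y$. Since $M_{nk-m}$ is $\Z^2$-invariant, we may take $y$ on the arc from $x$ to $x+nk+m$. Then
\begin{align*}
d(x,x+2nk)&\le d(x,y)+d(y,y+nk-m)+d(y+nk-m,x+2nk)\\
&=d(x,y)+\ell(nk-m)+d(y,x+nk+m)\\
&=\ell(nk+m)+\ell(nk-m).
\end{align*}
Lemma \ref{erase} now gives
\begin{equation}\label{key}
d(x,x+k)\le\ell(k)+\epsilon_n\qquad\text{for all }x\in M_{nk+m}.
\end{equation}

Suppose that $M_k$ is the disjoint union of nonempty closed sets $A$ and $B$. Each of them is a union of $k$-axes, so it is invariant under translation by $k$. Fix one $k$-axis in $A$ and one in $B$. The closed strip between them is compact modulo $\Z k$. An $(nk+m)$-axis crosses this strip, so it contains a point $x_n$ of the strip with $d(x_n,A)=d(x_n,B)$. Modulo $\Z k$, a subsequence of $x_n$ converges to a point $x$. By \eqref{key}, $x\in M_k$. Since $d(x,A)=d(x,B)$, the point $x$ lies in both $A$ and $B$, a contradiction.
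\end{proof}

\begin{prop}\label{acc}
Let $p\in\partial F_0$, let $k\in N_p$ be indecomposable, and suppose that $\ell$ is differentiable at $k$. Then:
\begin{enumerate}
\item[(1)] Every $k$-axis through $O$ meets $\Z^2$ exactly in $\Z k$.
\item[(2)] There are regular $k$-axes $\xi_j^\pm$ converging to $k$-axes $\xi^\pm$ through $O$, such that $O$ is below $\xi_j^+$ and above $\xi_j^-$.
\item[(3)] $N_p$ is the ray spanned by $k$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix a subsolution $u$ for $p$. By (P4), it calibrates all $k$-axes.

(1) Suppose that $\xi(0)=O$ and $\xi(t)=k_1\in\Z^2$ with $0<t<\ell(k)$. Then
\[
p\cdot k_1=u(k_1)-u(O)=d(O,k_1)\ge\ell(k_1),
\]
so $k_1\in N_p$. The arc from $k_1$ to $k$ shows in the same way that $k-k_1\in N_p$. Both vectors are nonzero, which contradicts indecomposability.

(2) Let $M^+$, $M^0$, $M^-$ be the unions of the $k$-axes $\xi$ for which $O$ is below $\xi$, on $\xi$, above $\xi$, respectively. By translation invariance, $M^\pm\neq\emptyset$.

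These three sets are pairwise disjoint. If $M^0=\emptyset$, then all $k$-axes are regular, and distinct ones are disjoint by (P2). If $M^0\ne\emptyset$, then by (P2) and (1), a $k$-axis through $O$ meets only $k$-axes through $O$. So it misses $M^+$ and $M^-$, and it separates them.

By compactness and (P3), $M^0\cup M^-$ is closed. Lemma \ref{conn} then shows that $M^+$ is not closed. Hence there are $k$-axes $\xi_j^+$, with $O$ below each of them, converging to a $k$-axis $\xi^+\not\subset M^+$. The point $O$ is not below $\xi^+$, and by (P3) it is not above $\xi^+$. So $O\in\xi^+$.

By (1) and periodicity, $\xi^+$ has positive distance from $\Z^2\setminus\Z k$. Also $\xi_j^+$ misses $\Z k$. So $\xi_j^+$ is regular for large $j$. The axes $\xi_j^-$ are obtained in the same way.

(3) Otherwise $N_p$ has interior, so it contains an integer vector $k'$ not parallel to $k$. A $k'$-axis is calibrated by $u$ and meets the regular axis $\xi_j^+$. This contradicts (P2).
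\end{proof}

\subsection{Proof of the ``Only if'' part}

Let $p$ be nonlinear. If $N_p$ contains no nonzero integer vector, then it is a single irrational ray. Otherwise it contains an indecomposable vector $k$. By \eqref{dict} and Proposition \ref{acc}(3), $p$ is then a rational nonlinear point. It remains to prove the following.

\begin{lem}\label{onepair}
If $p$ and $p'$ are rational nonlinear points, then $p'=\pm p$.
\end{lem}

We use the following local fact, proved in Section 5 as Theorem \ref{local}. There is a continuous arc $\Gamma:[0,s_0]\to\R^2$, with $\Gamma(s)=O$ only for $s=0$, such that:
\begin{quote}
$(*)$ If regular lines $\gamma_j$ pass through points $\Gamma(\sigma_j)$ with $\sigma_j\to0^+$, then along a subsequence $\operatorname{dist}(\Gamma(s),\gamma_j)\to0$ for every $s\in[0,s_0]$.
\end{quote}

\begin{proof}
Suppose that $p'\neq\pm p$. Take indecomposable vectors $k\in N_p$ and $k'\in N_{p'}$. They are not parallel, since $E_{\pm k}=\{\pm p\}$. Take $\xi_j^\pm$ and $\xi^\pm$ from Proposition \ref{acc}, and set
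\[
S=\{x: x\text{ is neither above }\xi^+\text{ nor below }\xi^-\}.
\]
This closed set lies in a strip parallel to $k$, and $\partial S\subset\xi^+\cup\xi^-$. Define $\eta^\pm$ and $S'$ in the same way from $p'$ and $k'$.

\medskip
\noindent{\bf Claim 1.} $\Gamma(s)\in S\cap S'$ for all small $s$.

Suppose, say, that $\Gamma(s_i)$ is above $\xi^+$ for a sequence $s_i\to0^+$. By (P3), there is $j_i\ge i$ such that $\Gamma(s_i)$ is above $\xi_{j_i}^+$. Since $O$ is below $\xi^+_{j_i}$, this axis meets $\Gamma((0,s_i))$. By $(*)$, the whole arc $\Gamma$ lies on the limit $\xi^+$. This is impossible, because $\Gamma(s_i)$ is above $\xi^+$. The cases of $\xi^-$ and $\eta^\pm$ are identical.

\medskip
\noindent{\bf Claim 2.} $S\cap S'\subset\{O\}$.

Let $\xi\in\{\xi^+,\xi^-\}$ and $\eta\in\{\eta^+,\eta^-\}$. By Proposition \ref{acc}(1), their only common point in $\Z^2$ is $O$. Suppose that they also meet at $z\notin\Z^2$. Follow $\xi$ from $O$ to $z$, and continue along $\eta$ away from $O$. This is a shortest path, so it is smooth at $z$, and $\xi$ is tangent to $\eta$ there. The two geodesics then agree on both sides of $z$ until they reach $\Z^2$. This gives two common points in $\Z^2$, a contradiction. So $\xi\cap\eta=\{O\}$.

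Each half of $\eta\setminus\{O\}$ therefore misses $\partial S$. It eventually leaves $S$, so it misses $S$. Thus $S\cap\partial S'\subset\{O\}$, and by symmetry $S'\cap\partial S\subset\{O\}$. It follows that $\partial(S\cap S')\subset\{O\}$. Since $\R^2\setminus\{O\}$ is connected and is not contained in $S$, Claim 2 follows.

\medskip
The two claims contradict each other.
\end{proof}

\subsection{Proof of the ``If'' part}

By \eqref{dict}, it suffices to prove the following.

\begin{lem}\label{irr}
If $q$ is irrational, then $E_q$ is a single point.
\end{lem}

\begin{proof}
Suppose that $p\ne p'$ lie in $E_q$, and let $u,u'$ be subsolutions for them. Let $A$ be the union of the lines calibrated by both $u$ and $u'$. This set is closed and $\Z^2$-invariant.

It is also nonempty. Choose $k_j\in\Z^2$ with $|k_j|\to\infty$ whose distance to the ray $[0,\infty)q$ tends to $0$. Then $\ell(k_j)-p\cdot k_j\to0$. Let $\gamma_j$ be a $k_j$-axis with $\gamma_j(0)\in[0,1]^2$. The nondecreasing function $t-u(\gamma_j(t))$ increases by $\ell(k_j)-p\cdot k_j$ over each period, and the periods tend to infinity. So any limit of the $\gamma_j$ is calibrated by $u$, and likewise by $u'$.

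Put $w=u-u'$ and $\Lambda=\{x:p\cdot x=0\}$. Along a line calibrated by both functions, $w$ is constant and $p\cdot x=u(x)+O(1)$ takes every real value. Hence
\[
w(A)=w(A\cap\Lambda).
\]
Since $(p-p')\cdot q=0<p\cdot q$, the vector $p-p'$ is not parallel to $p$. So $w=(p-p')\cdot x+O(1)$ is proper on $\Lambda$, and $w(A)$ is closed. Moreover, $w(A)$ is invariant under translation by the group $\{(p-p')\cdot k:k\in\Z^2\}$. This group is dense in $\R$, because $p-p'$ is a nonzero multiple of the irrational vector $q^\perp$. Therefore $w(A)=\R$.

On the other hand, (P1) gives $Dw=0$ on $A\setminus\Z^2$. So $w|_\Lambda$ is a Lipschitz function of one variable whose derivative vanishes on $A\cap\Lambda$, except at countably many points. Hence $w(A\cap\Lambda)$ has measure zero, a contradiction.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Proof of Theorem \ref{main2}}

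By assumption, $N_p$ is a sector of angle strictly between $0$ and $\pi$. By Proposition \ref{acc}(3), $\ell$ is not differentiable at any indecomposable vector of $N_p$. Since $\ell$ is linear on $N_p$, each indecomposable vector lies on one of the two boundary rays, and it is the primitive integer vector of that ray.

An integer vector in the interior of $N_p$ is a sum of indecomposable vectors, so both rays contain one. Call them $v_0$ and $v_1$, with $\det(v_1,v_0)>0$. Every vector of $N_p\cap\Z^2$ is a combination of $v_0$ and $v_1$ with nonnegative integer coefficients. So the parallelogram $[0,1)v_0+[0,1)v_1$ contains no integer point other than $O$. This means that $\det(v_1,v_0)=1$.

Finally, $\ell$ is not differentiable at $v_i$, so $E_{v_i}$ is a flat edge through $p$ parallel to $v_i^\perp$. Its points $p'$ satisfy $(p'-p)\cdot v_{1-i}\le0$. Since $(-1)^iv_i^\perp\cdot v_{1-i}=-1$, the edge leaves $p$ in the direction $(-1)^iv_i^\perp$. \qed

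\section{Local behavior near the critical point}

Let $e_a,e_b$ be orthonormal eigenvectors of $D^2V(O)$ for the eigenvalues $-a^2,-b^2$. Write $z=z_ae_a+z_be_b$. The following theorem contains the statement $(*)$ used in Section 3.

\begin{theo}\label{local}
There is a continuous arc $\Gamma:[0,s_0]\to\R^2$, with $\Gamma(s)=\frac{s}{2b}e_b+O(s^2)$ and $\Gamma(s)\ne O$ for $s>0$, that has the following property. If regular lines $\gamma_j$ pass through points $r_je_b+o(r_j)$ with $r_j\to0^+$, then along a subsequence $\operatorname{dist}(\Gamma(s),\gamma_j)\to0$ for every $s\in[0,s_0]$.
\end{theo}

\begin{proof}
Let $z^j:\R\to\gamma_j$ be a solution of \eqref{newton} with $z^j(0)=r_je_b+o(r_j)$.

\medskip
\noindent{\bf Step 1.} \emph{After passing to a subsequence and possibly reversing time,}
\begin{equation}\label{vel}
\dot z^j(0)=br_je_b+o(r_j).
\end{equation}

We have $\rho(rz)/r\to\rho_0(z):=(a^2z_a^2+b^2z_b^2)^{1/2}$ locally uniformly as $r\to0^+$. In particular, $|\dot z^j(0)|/r_j\to b$. So a subsequence of $z^j/r_j$ converges in $C^1_{\rm loc}$ to a solution $\zeta$ of the linearized equation with $\zeta(0)=e_b$ and $|\dot\zeta(0)|=b$. That is,
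\[
\zeta_a=\alpha\sinh at,\qquad \zeta_b=\cosh bt+\beta\sinh bt,\qquad a^2\alpha^2+b^2\beta^2=b^2 .
\]
Every arc of $z^j$ is a shortest path. Hence, in the metric $\rho_0^2|dz|^2$, no arc of $\zeta$ is longer than the straight segment with the same endpoints.

Suppose that $|\beta|<1$. Then $\zeta_b\ge\frac12(1-|\beta|)e^{b|t|}$, and so $|\zeta_a|\le C\zeta_b^{a/b}$. For large $R$, choose $t_-<0<t_+$ with $\zeta_b(t_\pm)=R$. The arc between these times has length at least
\[
\int_{t_-}^{t_+}b\,\zeta_b|\dot\zeta_b|\,dt\ge b(R^2-1).
\]
The segment joining its endpoints has length $O(R^{1+a/b})$. As $a<b$, this is a contradiction. So $\beta=\pm1$ and $\alpha=0$, which proves \eqref{vel}.

\medskip
\noindent{\bf Step 2.} \emph{Construction of $\Gamma$.} This is the usual invariant cone argument for a strong unstable manifold. In the linear phase space coordinates
\[
s=\dot z_b+bz_b,\qquad y=(\dot z_a+az_a,\ \dot z_a-az_a,\ \dot z_b-bz_b),
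\]
the equation $\ddot z=-DV(z)$ becomes
\[
\dot s=bs+O(s^2+|y|^2),\qquad \dot y=Ly+O(s^2+|y|^2),\qquad L=\operatorname{diag}(a,-a,-b),
\]
with smooth remainders. Let $K=\{0<s\le s_0,\ |y|\le s\}$, with $s_0$ small. In $K$ we have $\dot s\ge bs/2$, so we may use $s$ as the independent variable:
\[
\frac{dy}{ds}=\frac{Ly}{bs}+G(s,y),\qquad |G|\le Cs,\quad |D_yG|\le C .
\]
Put $\theta=a/b<1$. Since $y\cdot Ly\le a|y|^2$, any two solutions $y,\tilde y$ in $K$ satisfy
\begin{equation}\label{cone}
\frac{d|y|}{ds}\le\frac{\theta|y|}{s}+Cs,\qquad
\frac{d|y-\tilde y|}{ds}\le\Big(\frac\theta s+C\Big)|y-\tilde y| .
\end{equation}
Take $s_0$ so small that $\theta+Cs_0<1$. By the first inequality, a solution that is in $K$ at $s=\sigma$ stays in $K$ up to $s=s_0$. By the second, any two such solutions satisfy
\begin{equation}\label{contract}
|y(s)-\tilde y(s)|\le 2\sigma e^{Cs_0}(s/\sigma)^\theta\le C'\sigma^{1-\theta}\qquad\text{for }\sigma\le s\le s_0 .
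\end{equation}
Hence solutions that are in $K$ at $s=\sigma$ converge, as $\sigma\to0^+$, to one and the same continuous function $y_*$ on $(0,s_0]$. For the solutions with $y(\sigma)=0$, the first inequality in \eqref{cone} gives $|y(s)|\le Cs^2$. So $|y_*(s)|\le Cs^2$.

Let $\Gamma(s)$ be the position $z$ of the phase point $(s,y_*(s))$, and set $\Gamma(0)=O$. Since $z_a=(y_1-y_2)/(2a)$ and $z_b=(s-y_3)/(2b)$, we have $\Gamma(s)=\frac s{2b}e_b+O(s^2)$. After decreasing $s_0$, also $\Gamma(s)\ne O$ for $s>0$. The arc $\Gamma$ does not depend on the lines $\gamma_j$.

\medskip
\noindent{\bf Step 3.} By \eqref{vel}, the solution $z^j$ has $s=2br_j+o(r_j)$ and $y=o(r_j)$ at time $0$. So it starts in $K$ for large $j$. By \eqref{contract}, for each $s\in[0,s_0]$ it passes within $O(r_j^{1-\theta})$ of $\Gamma(s)$.
\end{proof}

\end{document}
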